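\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\kk{\mathbf{k}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\A{\mathcal{A}}
\def\R{\mathcal{R}}
\def\Ob{\mathcal{O}}
\def\Ind{\mathrm{Ind}}
\def\Irr{\mathrm{Irr}}
\def\sdet{\mathrm{sdet}}
\def\pr{\mathrm{pr}}
\def\sm{\setminus}

\title{Semisimplicity of the Brauer-Chen algebra for arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} The Brauer-Chen algebra of a complex reflection group is known to be semisimple when its loop parameter is generic. We give a necessary and sufficient condition for semisimplicity, valid for every complex reflection group, all values of the parameters and every characteristic. It comes from a product formula for the Gram determinants of the standard modules. For the groups $G(m,p,n)$ we deduce an explicit list of singular parameters.

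\tableofcontents

\section{Introduction}

\subsection{Context}
Chen \cite{Ch} attached to every finite complex reflection group $W$ an algebra $Br(W)$. It depends on an invertible loop parameter $\delta$ and on a class function $s\mapsto\mu_s$ on the reflections. One recovers the Brauer algebra when $W=\mathfrak S_n$, and the algebra of Cohen, Frenk and Wales \cite{CFW} in types ADE. We use the version of Marin \cite{Ma}, recalled in section \ref{s:pres}.

Marin introduced truncations $Br_r(W)$. He proved that $Br_1(W)$ is semisimple, and described its simple modules, when $\delta$ is transcendental and the characteristic is $0$. Andreou \cite{An} extended this to the whole algebra, still for transcendental $\delta$ in characteristic $0$, with nonzero $\mu_s$. He also showed, using a computer for the exceptional groups, that for irreducible $W$ the algebra is free over $\Z[\delta^{\pm1},\mu_s^{\pm1}]$ unless $W$ is $G_{25}$ or $G_{32}$.

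These results do not say \emph{which} values of $\delta$ give a semisimple algebra. For $\mathfrak S_n$, Wenzl \cite{We} proved that the singular values in $\C$ are integers, Rui \cite{Ru} determined them, and Rui and Si \cite{RS} computed the Gram determinants recursively. Recently Liu and Luan \cite{LL} found the singular complex values in types D and E, the latter through explicit matrix computations. They also treat Brauer algebras obtained by folding, which in general differ from $Br(W)$. To our knowledge, no criterion was known for general $W$. We give one here.

The algebra of a product is the tensor product of the algebras of the factors, and the group algebra of $W$ is a quotient of $Br(W)$. We therefore assume throughout that \emph{$W$ is irreducible, and that $\kk$ is an algebraically closed field whose characteristic does not divide $|W|$}. The parameters $\delta\in\kk^\times$ and $\mu_s\in\kk$ are arbitrary.

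\subsection{Standard modules}
Let $\R$ be the set of reflections, $\A$ the set of reflecting hyperplanes, and $W_H$ the pointwise stabilizer of $H\in\A$. The letter $s$ always denotes a reflection. Two distinct hyperplanes are \emph{transverse} if no third one contains their intersection. A \emph{collection} is a possibly empty set $B$ of pairwise transverse hyperplanes. We denote by $N_B$ its stabilizer and by $\Ob$ its orbit. For a $\kk N_B$-module $V$ we set
$$\Delta(B,V)=\Ind_{N_B}^WV=\bigoplus_{B'\in\Ob}V_{B'}.$$
Following \cite{An}, we call $V$ \emph{admissible} if
\begin{itemize}
\item $W_H$ acts trivially on $V$ for all $H\in B$, and
\item for each $K\in\A\sm B$, the map $\sum_{sH=K}\mu_ss:V_B\to\Delta(B,V)$ is the same for all $H\in B$ not transverse to $K$.
\end{itemize}
If $V$ is moreover simple, $(B,V)$ is an \emph{admissible pair}. These notions do not involve $\delta$.

\begin{theorem}\label{t:struct}
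For each admissible pair, $\Delta(B,V)$ is a $Br(W)$-module with a unique simple quotient. These quotients give every simple module exactly once as $(B,V)$ runs over the $W$-classes of admissible pairs, and
$$\dim Br(W)=\sum_{(B,V)}(\dim\Delta(B,V))^2 .$$
In particular, $Br(W)$ is semisimple if and only if all the $\Delta(B,V)$ are simple.
\end{theorem}

We call the $\Delta(B,V)$ the \emph{standard modules}. For generic $\delta$ in characteristic $0$ and nonzero $\mu_s$, this theorem is Andreou's.

\subsection{The criterion}
For a collection $F$, the element $z_F=\sum_{s\in\R\cap N_F}\mu_ss$ is central in $\kk N_F$. We write $\omega_\chi$ for its value on $\chi\in\Irr(N_F)$.

A \emph{circuit} of $B$ is a subset $X=B\sm sB$ with $\mu_s\neq0$ and $|X|\geq3$. For a finite set $Y$, let $\kk_0^Y\subset\kk^Y$ be the space of vectors with coordinate sum $0$. For $F\subsetneq B$ we consider the graded algebra
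$$Z(B,F)=\Lambda(\kk_0^{B\sm F})\big/\big(\Lambda^{|X|-1}\kk_0^X\ :\ X\text{ a circuit of }B,\ X\cap F=\emptyset\big).$$
Given an admissible pair $(B,V)$, and $F$ properly contained in a member of $\Ob$, we define a virtual representation of $N_F$, independent of $\delta$, by
$$J(F)=\sum_j(-1)^j\Big[\bigoplus_{B'\in\Ob,\ B'\supset F}V_{B'}\otimes Z^j(B',F)\Big].$$
Finally, the \emph{Gram operator} of $\Delta(B,V)$ is $S=\delta^{-|B|}\sum_{B'\in\Ob}\prod_{H\in B'}e_H$, where the $e_H$ are the generators of $Br(W)$. Our main result is as follows.

\begin{theorem}\label{t:main}
Let $(B,V)$ be an admissible pair. As rational functions of $\delta$,
\begin{equation}\label{e:det}
\det S=\prod_F\ \prod_{\chi\in\Irr(N_F)}\left(1+\frac{\omega_\chi-\omega_V}{(|B|-|F|)\,\delta}\right)^{[J(F):\chi]\dim\chi},
\end{equation}
where $F$ runs over the collections properly contained in a member of $\Ob$. The module $\Delta(B,V)$ is simple if and only if
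\begin{equation}\label{e:crit}
(|B|-|F|)\,\delta\neq\omega_V-\omega_\chi\qquad\text{for all $F$ and $\chi$ such that }[J(F):\chi]\neq0.
\end{equation}
The algebra $Br(W)$ is semisimple if and only if \eqref{e:crit} holds for all admissible pairs. The algebra $Br_r(W)$ is semisimple if and only if it holds for those with $|B|\leq r$.
\end{theorem}

The exponents in \eqref{e:det} can be negative, so it is part of the statement that no singular value cancels out. The first part of the next corollary is the exact form of the semisimplicity statement in \cite[Theorem 1.1]{Ma}. The second extends Wenzl's theorem to all $W$.

\begin{corollary}\label{c:main}\
\begin{enumerate}
\item $Br_1(W)$ is semisimple if and only if $\delta\neq\omega_\theta-\omega_\chi$ for all $H\in\A$, all $\theta\in\Irr(N_{\{H\}}/W_H)$ and all irreducible constituents $\chi$ of $\Ind_{N_{\{H\}}}^W\theta$.
\item In characteristic $0$, if all $\mu_s=1$ and $\delta\notin\Z$, then $Br(W)$ is semisimple.
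\end{enumerate}
\end{corollary}

\subsection{The infinite series}
Let $W=G(m,p,n)$ with $n\geq3$, and identify the $m$-th roots of unity in $\C$ and in $\kk$. The reflections of hyperplanes $x_a=\zeta x_b$, which we call transpositions, share one parameter $\mu$. For $i\in\Z/m$, let $\kappa_i=\sum\mu_s\det(s)^i$, the sum being over the reflections with hyperplane $x_1=0$. Set $\varepsilon_i=1$ for $m$ odd and $\varepsilon_i=1+(-1)^i$ for $m$ even, and
$$T(n)=\{t\in\Z:|t|\leq n-3\}\cup\{1,3,5,\dots,2n-3\}.$$

\begin{theorem}\label{t:series}
Assume $m\geq2$, $(m,p)\neq(2,2)$ and $\mu\neq0$. Then $Br(W)$ fails to be semisimple exactly when $\delta$ has one of the following forms, with $t\in\Z$ and $i,j\in\Z/m$:
\begin{itemize}
\item[(a)] $\mu\varepsilon_{i+j}-\kappa_i-\kappa_j-m\mu t$, where $i\neq j$ and $|t|\leq n-2$, with $t\neq0$ if $W=G(2,1,3)$;
\item[(b)] $\mu\varepsilon_{2i}-2\kappa_i-m\mu t$, where $t\in T(n)$;
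\item[(c)] $m\mu t$, where $|t|\leq n-1$, provided $p<m$.
\end{itemize}
\end{theorem}

The excluded groups are those of types A and D, whose singular values over $\C$ are in \cite{Ru,LL}. The set $1-T(n)$ is Rui's set. For the exceptional groups, Theorem \ref{t:main} reduces the list of singular values to a computation with characters of subgroups of $W$. We have not tabulated these lists.

\subsection{Method}
We obtain \eqref{e:det} from a Koszul complex whose Laplacian is a central element of a group algebra. Laplacians of this kind go back to Kostant. They were used by Dunkl and Opdam \cite{DO} for Dunkl operators, and by Dong and Wachs \cite{DW} for the matching complex. The role of the sum of all transpositions for the Brauer algebra is known from \cite{DWH}.

For general $W$ the Laplacian of the obvious complex is not central. We repair this by dividing out by the circuits, as in the Orlik-Solomon algebra \cite{OT}. No computer is used. The Shephard-Todd classification enters through the facts collected in section \ref{s:class}.

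\section{The Brauer-Chen algebra and transverse collections}

\subsection{Presentation}\label{s:pres}
The algebra $Br(W)$ is generated by $\kk W$ and elements $e_H$, $H\in\A$. The relations are $we_H=e_{wH}w$ and
\begin{enumerate}
\item $e_H^2=\delta e_H$, and $we_H=e_H$ for $w\in W_H$;
\item $e_Ke_H=e_He_K$ if $H$ and $K$ are transverse;
\item $e_Ke_H=\sum_{sH=K}\mu_s\,s\,e_H$ if $H$ and $K$ are distinct and not transverse.
\end{enumerate}
For a collection $B$ we set $e_B=\prod_{H\in B}e_H$. By \cite[\S3]{Ma}, the $we_B$ with $w\in W$ and $|B|\geq r$ span a two-sided ideal $I_r$, and $I_0=Br(W)$. By definition, $Br_r(W)=Br(W)/I_{r+1}$.

\subsection{Reflections moving a collection}
Fix a $W$-invariant Hermitian form, and for each $H$ a root $\alpha_H$ spanning $H^\perp$. For a collection $C$, let $E_C$ be the span of its roots, and let $W^C$ be the group generated by the reflections fixing $E_C$ pointwise.

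A reflection stabilizes $H$ if and only if its root is proportional or orthogonal to $\alpha_H$. If $sH=K\neq H$, then the root of $s$ lies in the span of $\alpha_H$ and $\alpha_K$, and is proportional to neither. Thus $H$ and $K$ are not transverse, and $s$ fixes every vector orthogonal to $\alpha_H$ and $\alpha_K$. Transverse hyperplanes have orthogonal roots, so a collection has at most $\mathrm{rk}\,W$ members.

\begin{lemma}\label{l:geom}
Let $B$ be a collection and $s$ a reflection with root $\beta$. Assume that $X=\{H\in B:sH\neq H\}$ is not empty.
\begin{enumerate}
\item We have $X=B\sm sB$ and $s\in W^{B\sm X}$. For each $K\in sX$, the members of $B$ not transverse to $K$ are exactly those of $X$.
\item Suppose that $|X|\geq2$ and that $s'\neq s$ is a reflection with $s'B=sB$. Then $g=s^{-1}s'$ permutes $X$ with cycle type $(2)$, $(3)$, $(2,1)$ or $(2,2)$. If $|X|\geq3$, then $\beta\in E_X$.
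\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $X\neq\emptyset$, the root $\beta$ is not proportional to a root of $B$. It is therefore orthogonal to the roots of $B\sm X$, and to no root of $X$. Let $H\in X$. Then $sH$ is not transverse to $H$, so $sH\notin B$. It is transverse to the members of $B\sm X$, which $s$ fixes. Since $s\alpha_H-\alpha_H$ is a nonzero multiple of $\beta$, the root $s\alpha_H$ is not orthogonal to any other root of $X$.

(2) The root $\beta'$ of $s'$ is not proportional to $\beta$, for otherwise $g$ would be a reflection with root $\beta$ stabilizing $B$. Hence the fixed space of $g$ is $\beta^\perp\cap\beta'^\perp$, and the image of $g-1$ is the plane $P$ spanned by $\beta$ and $\beta'$.

The element $g$ acts monomially on $E_X$ and preserves $E_X^\perp$. So $P\cap E_X=(g-1)E_X$ contains the projection of $\beta$ on $E_X$, all of whose coordinates are nonzero. It follows that each cycle of length $l$ of $g$ on $X$ contributes at least $\max(l-1,1)$ to $\dim(P\cap E_X)$. If this dimension is $1$, the cycle type is $(2)$. If it is $2$, then $\beta\in E_X$, which forces $|X|\geq3$ by transversality. This leaves the three other types.
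\end{proof}

The fact that $g$ is nontrivial on $X$ is also proved in \cite[\S2]{An}.

\subsection{Facts from the classification}\label{s:class}
We use the following facts. They can be read from the root systems in \cite{LT} and the tables of parabolic subgroups in \cite[Appendix C]{OT}.

\begin{itemize}
\item[(C0)] Every prime at most $\mathrm{rk}\,W$ divides $|W|$. Hence the cardinality of a nonempty collection is invertible in $\kk$.
\item[(C1)] The irreducible groups of rank $3$ having two transverse hyperplanes are $A_3$, $G(m,p,3)$ with $p<m$, $H_3$, $G_{25}$ and $G_{26}$. Only $H_3$ and $G_{25}$ have three pairwise transverse hyperplanes. In these two groups every hyperplane is transverse to exactly two others.
\item[(C2)] If $W$ has a parabolic subgroup of type $H_3$ or $G_{25}$, then $W$ is one of $H_3$, $H_4$, $G_{25}$, $G_{32}$. In these four groups, hyperplanes with orthogonal roots are transverse, and the hyperplanes transverse to both members of a transverse pair are pairwise transverse.
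\item[(C3)] The $9$ hyperplanes of order $2$ and the $12$ of order $3$ of $G_{26}$ are the points and the lines of the affine plane over $\mathbb F_3$. The transverse pairs are the incident point-line pairs. Two points define a parabolic subgroup $G(3,1,2)$, and exactly three reflections, one in each conjugacy class, map the first to the second. Two secant lines define a parabolic subgroup $G_4$, which fixes their common point. Exactly two reflections, one in each class of order $3$, map the first to the second. There is no parabolic subgroup of type $A_2$.
\end{itemize}

If $H_1,H_2$ are transverse, and $K\neq H_1,H_2$ is transverse to neither, then the parabolic subgroup fixing $H_1\cap H_2\cap K$ is irreducible of rank $3$. It therefore appears in (C1).

\section{Standard modules}

\subsection{Admissibility and circuits}
Let $V\neq0$ be an admissible $\kk N_B$-module. We now let $B$ denote any member of $\Ob$; each $V_B$ is admissible.

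Take $B\neq B'$ in $\Ob$, and set $X=B\sm B'$ and $X'=B'\sm B$. For a bijection $\pi:X\to X'$, let $x_\pi:V_B\to V_{B'}$ be the sum of the $\mu_ss$ over the reflections with $sB=B'$ that induce $\pi$. Set
$$\varphi_{B'B}=\frac1{|X|}\sum_\pi x_\pi=\frac1{|X|}\sum_{sB=B'}\mu_ss .$$
By admissibility and Lemma \ref{l:geom}(1), the sum $\sum_{\pi H=K}x_\pi$ does not depend on $H\in X$. Summing over $H$ gives
\begin{equation}\label{e:const}
\sum_{\pi H=K}x_\pi=\varphi_{B'B}\qquad(H\in X,\ K\in X').
\end{equation}

\begin{lemma}\label{l:local}
Assume that $|X|\geq2$ and that $B'=sB$ with $\mu_s\neq0$. Then $|X|\leq4$, and if $|X|\geq3$ the root of $s$ lies in $E_X$. Moreover:
\begin{enumerate}
\item if $|X|=2$, the two $x_\pi$ are equal;
\item if $|X|=3$, then $x_\pi$ depends only on the parity class of $\pi$;
\item if $|X|=4$, then $x_\pi$ is constant on one coset of the Klein four-group, and zero elsewhere.
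\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{l:geom}(2), each $\pi$ is induced by at most one reflection. By \eqref{e:const}, $s$ is not the only reflection mapping $B$ to $B'$. So Lemma \ref{l:geom}(2) gives the first assertions. It also shows that, for $|X|=4$, the bijections induced by reflections lie in one coset of the Klein group.

For $|X|=2$ or $4$, each sum in \eqref{e:const} thus involves a single bijection of the relevant coset. For $|X|=3$, it involves one even and one odd bijection, and all nine such pairs occur. The claims follow.
\end{proof}

\begin{lemma}\label{l:circuit}
If $X$ is a circuit of $B\in\Ob$ and $H\in X$, then $W^{X\sm\{H\}}$ stabilizes $H$.
\end{lemma}
\begin{proof}
Write $X=B\sm sB$ with $\mu_s\neq0$, and let $\beta\in E_X$ be the root of $s$. Let $t$ be a reflection fixing the roots of $X\sm\{H\}$.

If $|X|=3$, the parabolic subgroup defined by $X$ is irreducible, hence of type $H_3$ or $G_{25}$. By (C2), the root of $t$ is proportional or orthogonal to $\alpha_H$.

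If $|X|=4$, set $Y=tB\sm stB$. It contains $X\sm\{H\}$, so Lemma \ref{l:local} gives $|Y|\leq4$ and $\beta\in E_Y$. Since $\beta\notin E_{X\sm\{H\}}$, we get $E_Y=E_X$, and the fourth member of $Y$ is $H$. Thus $H$ and $tH$ both lie in $tB$. They cannot be transverse, so $tH=H$.
\end{proof}

\subsection{The module structure}
Write $\Delta=\Delta(B,V)$. For a collection $C$, set $\Delta_C=\bigoplus_{B\supset C}V_B$. For $v\in V_B$ we define
\begin{equation}\label{e:action}
e_Kv=\delta v\quad\text{if }K\in B,\qquad e_Kv=\sum_{B'\ni K}\varphi_{B'B}\,v\quad\text{if }K\notin B.
\end{equation}
When $K\notin B$, this is $0$ if $K$ is transverse to all members of $B$. Otherwise, by \eqref{e:const}, it equals $\sum_{sH=K}\mu_ssv$ for any $H\in B$ not transverse to $K$.

\begin{proposition}
These formulas make $\Delta$ a $Br(W)$-module.
\end{proposition}
\begin{proof}
Equivariance is clear. Relations (1) and (3) follow from $e_K\Delta\subset\Delta_{\{K\}}$. By Lemma \ref{l:geom}(1), $e_K$ preserves $\Delta_{\{H\}}$ whenever $H$ is transverse to $K$.

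It remains to check that $e_{K_1}e_{K_2}v=e_{K_2}e_{K_1}v$ for $K_1,K_2$ transverse and $v\in V_B$. If one of them lies in $B$, this follows from the last remark. So assume that neither does.

Suppose that $K_1$ is transverse to all members of $B$. Then $e_{K_1}v=0$, and $e_{K_2}v$ is a combination of vectors $sv$ with $sK_1=K_1$. Both sides vanish.

Otherwise choose $H\in B$ not transverse to $K_1$. If $H$ is transverse to $K_2$, then $e_{K_2}$ preserves $\Delta_{\{H\}}$. On this space $e_{K_1}$ acts as $\sum_{sH=K_1}\mu_ss$, which commutes with $e_{K_2}$.

Assume finally that $H$ is transverse to neither $K_1$ nor $K_2$. Then
$$e_{K_2}e_{K_1}v=\sum_{sH=K_1}\mu_s\,s\,e_{s^{-1}K_2}v ,$$
and $e_{s^{-1}K_2}v\in\Delta_{\{H,s^{-1}K_2\}}$. Fix $B''\ni H$ and $B'\ni K_1,K_2$, and set $X=B''\sm B'$. For $L\in X$, let $y_L$ be the component of $e_Lv$ in $V_{B''}$. The terms passing through $V_{B''}$ and ending in $V_{B'}$ add up to
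$$\sum_{\pi H=K_1}x_\pi\,y_{\pi^{-1}K_2}.$$
We show that this sum is symmetric in $K_1,K_2$. We may assume that some $x_\pi$ is nonzero, so that Lemma \ref{l:local} applies.

If $|X|=2$ or $4$, compose $\pi$ with the transposition, respectively the double transposition, exchanging $K_1$ and $K_2$. This does not change $x_\pi$, which gives the symmetry.

If $X=\{H,L,L'\}$, the two sums are $ay_L+by_{L'}$ and $by_L+ay_{L'}$, where $a,b$ are the two values of $x_\pi$. It suffices to show that $y_L=y_{L'}$. If $B''=B$, both equal $\delta v$. Otherwise both vanish unless $B''=tB$ for a reflection $t$, and then $y_L$ is $0$ or $\varphi_{B''B}v$ according as $L\in B$ or not. If $L\in B$, then $t\in W^{\{H,L\}}$, so $tL'=L'$ by Lemma \ref{l:circuit}, and $L'\in B$. The converse holds by symmetry, so $y_L=y_{L'}$.
\end{proof}

We have $e_C\Delta=\Delta_C$. In particular, $I_{|B|+1}$ acts as zero, and $e_{B'}$ maps $\Delta$ onto $V_{B'}$. Let $S_{B'B}:V_B\to V_{B'}$ be the blocks of the Gram operator. They are polynomials in $\delta^{-1}$. Applying the $e_K$ with $K\in B'\sm B$ one after the other, we find
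\begin{equation}\label{e:supp}
S=1+O(\delta^{-1}),\qquad S_{B'B}\neq0\ \Longrightarrow\ B'\in W^{B\cap B'}B .
\end{equation}

\subsection{Admissibility is automatic}
Relation (3) gives identities involving several collections at once. For generic $\delta$ they can be separated by a degree argument, as in \cite{An}. The next proposition separates them for every $\delta\neq0$.

\begin{proposition}\label{p:split}
Let $B$ be a collection, and $M$ a $Br(W)$-module killed by $I_{|B|+1}$. Then $e_BM$ is an admissible $\kk N_B$-module.
\end{proposition}
\begin{proof}
The groups $W_H$, $H\in B$, act trivially by relation (1). Let $v\in e_BM$, and let $K\notin B$ be transverse to neither of two distinct members $H_1,H_2$ of $B$. Relation (3) gives
\begin{equation}\label{e:rel}
\sum_{sH_1=K}\mu_ssv=e_Kv=\sum_{sH_2=K}\mu_ssv .
\end{equation}
We must show that the two sums remain equal when restricted to the $s$ with $sB=B'$, for each $B'$. This holds if all the $sB$ involved lie in a single collection. Indeed, $e_{B'}e_{B''}\in I_{|B|+1}$ for any two distinct ones, so we can apply $e_{B'}$.

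The reflections in \eqref{e:rel} lie in the parabolic subgroup $G$ fixing $H_1\cap H_2\cap K$. We go through the list (C1).

\emph{Types $H_3$ and $G_{25}$.} Let $L$ be the hyperplane of $G$ transverse to $H_1$ and $H_2$. By (C2), $B\cup\{L\}$ is a collection, and $G$ fixes its members other than $H_1,H_2,L$. For $s$ in \eqref{e:rel}, the set $s\{H_1,H_2,L\}$ consists of $K$ and the two hyperplanes of $G$ transverse to it. So $s(B\cup\{L\})$ does not depend on $s$.

\emph{Type $G(m,p,3)$.} We may take $H_1$ to be $x_1=x_2$ and $H_2$ to be $x_3=0$. Only transpositions occur in \eqref{e:rel}, so there is nothing to prove if their parameter $\mu$ is zero. If $\mu\neq0$, the relation for the hyperplane $x_1=x_3$ reads $\mu\,(2\,3)v=0$. Hence $e_{H_1}e_{H_2}=0$.

\emph{Type $G_{26}$.} Write $\{H_1,H_2\}=\{a,\ell\}$, where $a$ is a point of the line $\ell$. We show that $v=0$ unless all the parameters of $G$ vanish. No reflection maps a point to a line, so \eqref{e:rel} gives
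$$e_xv=\sum_{sa=x}\mu_ssv=0\quad(x\notin\ell),\qquad\sum_{s\ell=\ell'}\mu_ssv=0\quad(\ell'\cap\ell=\{b\},\ b\neq a).$$
If one of the two parameters of order $3$ vanishes, the claim follows at once from (C3). Otherwise the second relation shows that $v$ is proportional to $gv$, where $g=s^{-1}s'$ stabilizes $\ell$ and $b$. By Lemma \ref{l:geom}(2), $ga\neq a$, so $ga$ is the third point of $\ell$. Varying $b$, we get $e_yv=\delta v$ for all $y\in\ell$.

In the first relation, the three lines $s\ell$ pass through $x$, and they are distinct by Lemma \ref{l:geom}(2). Applying $e_y$, for a point $y\neq x$ on any one of them, isolates the corresponding term. So $v=0$.

\emph{Type $A_3$.} In standard coordinates, we may take $\alpha_1=\epsilon_1-\epsilon_2$, $\alpha_2=\epsilon_3-\epsilon_4$ and $\epsilon_1-\epsilon_3$ as the roots of $H_1$, $H_2$ and $K$. Then \eqref{e:rel} reads $\mu\,(2\,3)v=\mu\,(1\,4)v$. Assume $\mu\neq0$ and $v\neq0$. It suffices to show that $B\cup gB$ is a collection, where $g=(2\,3)(1\,4)$.

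The element $g$ exchanges $H_1$ and $H_2$. If $W$ is one of the groups in (C2) we are done, so assume that it is not. On $\{\alpha_1,\alpha_2\}^\perp$, the element $g$ acts as the reflection of order $2$ with root $\eta=\alpha_1+\alpha_2+2\beta$, where $\beta=\epsilon_2-\epsilon_3$.

Let $L\in B\sm\{H_1,H_2\}$ with $gL\neq L$. Then $\alpha_L$ is not orthogonal to $\beta$. The parabolic subgroup defined by $\alpha_1,\beta,\alpha_L$ appears in (C1), and has a parabolic subgroup $A_2$ with parameter $\mu$. It is not $H_3$, $G_{25}$ or $G_{26}$. It is not $G(m,p,3)$ with $p<m$ either, since then $e_{H_1}e_L=0$ by the above. So it is $A_3$.

After rescaling $\alpha_L$, the roots $\alpha_1,\alpha_2,\alpha_L,\beta$ are therefore simple roots of a system $D_4$. In it, $g\alpha_L=\alpha_L+\eta$ is the highest root, and $\{L,gL\}$ is conjugate to $\{H_1,H_2\}$. Hence $gL$ is transverse to $L$. It is also transverse to $H_1$, to $H_2$ and to the members of $B$ fixed by $g$.

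Finally, the projection of $\eta$ on $\alpha_L$ carries half of the squared norm of $\eta$. If $g$ moves another $L'\in B\sm\{H_1,H_2\}$, the same holds for $L'$. Then $\eta\in E_{\{L,L'\}}$, and $gL=L'$. So $B\cup gB$ is a collection.
\end{proof}

\subsection{Proof of Theorem \ref{t:struct}}
Let $(B,V)$ be an admissible pair. The kernel of $S$ is the set of vectors killed by all $e_{B'}$, $B'\in\Ob$. It is a submodule, because $e_{B'}e_K\in\kk W e_{B'}\kk W+I_{|B|+1}$. It meets $V_B$ trivially. A vector outside it generates a nonzero element of some $V_{B'}$, hence all of $\Delta$.

So $\ker S$ is the unique maximal submodule. In particular, \emph{$\Delta$ is simple if and only if $S$ is invertible}. The quotient $L=\Delta/\ker S$ determines $\Ob$, as the set of largest collections $C$ with $e_CL\neq0$. It also determines $V\simeq e_BL$.

Conversely, let $L$ be simple. Choose $B$ of largest cardinality with $e_BL\neq0$, and a simple $\kk N_B$-submodule $V\subset e_BL$. It is admissible by Proposition \ref{p:split}. The $e_K$ act on $V$ by the formulas following \eqref{e:action}, so $L$ is a quotient of $\Delta(B,V)$.

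Let $|B|=r$. By Proposition \ref{p:split}, the image of $\kk N_Be_B$ in $Br_r(W)$ is an admissible cyclic $\kk N_B$-module. Its dimension is thus at most $\sum_V(\dim V)^2$, the sum being over the simple admissible $V$. It follows that
\begin{equation}\label{e:bound}
\dim I_r/I_{r+1}\leq\sum_{(B,V),\ |B|=r}(\dim\Delta(B,V))^2 ,
\end{equation}
the sum being over $W$-classes.

Now treat $\delta$ as an indeterminate. By \eqref{e:supp}, the standard modules are absolutely simple over $\kk(\delta)$, and they are pairwise non-isomorphic. So the generic algebra has dimension at least $\sum(\dim\Delta(B,V))^2$. The algebra is a finitely generated $\kk[\delta^{\pm1}]$-module, so the same lower bound holds for every specialization. Hence \eqref{e:bound} is always an equality.

The semisimplicity statement follows by counting dimensions. So does its analogue for $Br_r(W)$, which involves only the pairs with $|B|\leq r$. \qed

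\section{A Koszul complex}\label{s:koszul}

In this section $\delta$ is an indeterminate, and scalars are extended to $\kk[\delta^{\pm1}]$. We fix a standard module $\Delta$, whose collections have cardinality $r$. We also fix $F$ properly contained in a member of $\Ob$, and set $q=r-|F|$. The letters $B,B'$ denote members of $\Ob$ containing $F$.

\subsection{Definition}
Let $\Lambda_B$ be the exterior algebra on symbols $\xi_H$, $H\in B\sm F$. For $Y\subset B\sm F$, let $\xi_Y$ be the product of the $\xi_H$, $H\in Y$, in some order, and let $\sigma_Y$ be their sum. Consider the graded $N_F$-module
$$\mathcal K=\bigoplus_BV_B\otimes\Lambda_B=\bigoplus_{C\supset F}\Delta_C\otimes\xi_{C\sm F}.$$
Let $\pr_C$ be the projection of $\Delta$ on $\Delta_C$, and let $S_C=\delta^{-r}\sum_{B\supset C}e_B$, acting on $\Delta_C$. We define four $N_F$-equivariant operators on $\mathcal K$.
\begin{itemize}
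\item $\partial$ is the antiderivation of each $\Lambda_B$ with $\partial\xi_H=1$.
\item $h$ is left multiplication by $\sigma_{B\sm F}$ on each $\Lambda_B$.
\item $D(x\otimes\xi_{C\sm F})=\sum_He_Hx\otimes\xi_H\xi_{C\sm F}$ for $x\in\Delta_C$, the sum being over the $H\notin C$ transverse to all members of $C$.
\item $S$ acts by $S_C\otimes1$ on $\Delta_C\otimes\xi_{C\sm F}$.
\end{itemize}
Since $e_Be_H=\delta e_B$ for $H\in B$, we have $S_{C\cup\{H\}}e_H=\delta\,\pr_{C\cup\{H\}}S_C$ on $\Delta_C$. Thus
\begin{equation}\label{e:hom}
\partial^2=h^2=0,\qquad\partial h+h\partial=q,\qquad SD=\delta\,hS .
\end{equation}

Let $\rho_{B'B}:\Lambda_B\to\Lambda_{B'}$ be the algebra morphism sending $\xi_H$ to $\xi_H$ if $H\in B'$, and to $0$ otherwise. The blocks of $S$ on $\mathcal K$ are $S_{B'B}\otimes\rho_{B'B}$. By \eqref{e:action} and Lemma \ref{l:geom}(1), the blocks of $D$ are
\begin{equation}\label{e:D}
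D_{BB}=\delta h,\qquad D_{B'B}=\varphi_{B'B}\otimes\sigma_{B'\sm B}\,\rho_{B'B}\quad(B'\neq B).
\end{equation}

\subsection{The quotient by the circuits}
From now on we only consider circuits disjoint from $F$. Let $\mathcal I_B\subset\Lambda_B$ be the ideal generated by the $\partial\xi_X$, for $X$ a circuit of $B$. Set
$$\mathcal I=\bigoplus_BV_B\otimes\mathcal I_B,\qquad\bar{\mathcal K}=\mathcal K/\mathcal I.$$
For a degree-preserving operator on a graded space, $\sdet$ denotes the alternating product of its determinants.

\begin{lemma}\label{l:ideal}
The subspace $\mathcal I$ is stable under $N_F$, $\partial$, $h$, $D$ and $S$. Moreover, $\sdet(S|\mathcal I)=1$.
\end{lemma}
\begin{proof}
Stability under $N_F$, $\partial$ and $h$ is clear. Say that a set $G$ with $F\subset G\subset B$ is \emph{closed} in $B$ if no circuit of $B$ has exactly one member outside $G$.

Suppose that $B'=wB$ with $w\in W^{B\cap B'}$. This is the case for all nonzero blocks of $D$ and of $S$, by Lemma \ref{l:geom}(1) and \eqref{e:supp}. Then $B\cap B'$ is closed in $B$, by Lemma \ref{l:circuit}. A circuit $X$ of $B$ contained in $B'$ is the circuit $wX$ of $B'$. Any other circuit has at least two members outside $B'$, so $\rho_{B'B}(\partial\xi_X)=0$. Hence $\rho_{B'B}\mathcal I_B\subset\mathcal I_{B'}$, which proves stability under $D$ and $S$.

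Grade $\Lambda_B$ by assigning to $\xi_Y$ the smallest closed set containing $F\cup Y$. The ideal is homogeneous, say $\mathcal I_B=\bigoplus_G\mathcal I_{B,G}$. For $G$ closed, the space $\bigoplus_{G'\subset G}\mathcal I_{B,G'}$ is stable under $\partial$ and under multiplication by $\xi_H$ for $H\in G\sm F$. It is therefore an exact complex, and it is zero if $G=F$. By induction on $G$, each $\mathcal I_{B,G}$ has Euler characteristic $0$.

If $B'\in W^GB$, then $G$ is closed in $B'$ and $\mathcal I_{B',G}=\mathcal I_{B,G}$. For any other $B'$, the block $S_{B'B}\otimes\rho_{B'B}$ kills $V_B\otimes\mathcal I_{B,G}$. Indeed, if $S_{B'B}\neq0$, then $B\cap B'$ is closed and does not contain $G$. Consequently $\mathcal I$ is a direct sum of $S$-stable spaces
$$\Big(\bigoplus_{B'\in W^GB}V_{B'}\Big)\otimes\mathcal I_{B,G},$$
on each of which $S$ acts on the first factor only. Each contributes $1$ to $\sdet$.
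\end{proof}

We have $\Lambda_B=\Lambda(\kk_0^{B\sm F})\otimes\Lambda(\kk\sigma_{B\sm F})$, and the first factor is the kernel of $\partial$. Also, $\partial\xi_X$ spans $\Lambda^{|X|-1}\kk_0^X$. The kernel of $\partial$ on $\bar{\mathcal K}$ is therefore
\begin{equation}\label{e:cycles}
\mathcal Z=\bigoplus_BV_B\otimes Z(B,F),
\end{equation}
whose Euler characteristic is $J(F)$.

\subsection{The Laplacian}

\begin{proposition}\label{p:lap}
On $\bar{\mathcal K}$ we have $\partial D+D\partial=q\delta+z_F-\omega_V$.
\end{proposition}
\begin{proof}
We compare blocks. The diagonal blocks of the left-hand side are $q\delta$. A reflection stabilizing $B$ stabilizes each of its members, so the diagonal blocks of $z_F$ are $\omega_V$.

Let $B'\neq B$, and set $X=B\sm B'$, $X'=B'\sm B$ and $Y=(B\cap B')\sm F$. A reflection mapping $B$ to $B'$ fixes the members of $B\cap B'$. So the block of $z_F$ is $\sum_\pi x_\pi\otimes\pi$, where $\pi$ is extended by the identity on $Y$. We may assume that some $x_\pi$ is nonzero.

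Write $\sigma'=\sigma_{X'}$ and $\rho=\rho_{B'B}$. By \eqref{e:D}, the block of the left-hand side is $\varphi_{B'B}\otimes(\partial\sigma'\rho+\sigma'\rho\partial)$. For $y\in\Lambda(\kk^Y)$, the second factor sends $y$ to $|X|y$. It sends $\xi_Hy$ to $\sigma'y$ for each $H\in X$, and it kills the monomials with at least two factors in $X$. Hence this block is $(\sum_\pi x_\pi)\otimes u$, where $u$ is the algebra morphism which is the identity on $\kk^Y$, sends $\sigma_X$ to $\sigma'$, and kills $\kk_0^X$.

Every $\pi$ also sends $\sigma_X$ to $\sigma'$. It thus remains to see that $\sum_\pi x_\pi\otimes\pi$ maps $V_B\otimes\Lambda^j\kk_0^X$ into $\mathcal I$ for $1\leq j\leq|X|-1$.
\begin{itemize}
\item For $j=1$ it is zero, by \eqref{e:const}.
\item For $j=|X|-1\geq2$, the set $X'$ is a circuit of $B'$, and the image lies in $V_{B'}\otimes\partial\xi_{X'}$.
\item By Lemma \ref{l:local}, the only other case is $|X|=4$ and $j=2$. Then $x_\pi$ is constant on a coset of the Klein group and zero elsewhere. This group has no invariants in $\Lambda^2\kk_0^X$, so the sum is zero.\qedhere
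\end{itemize}
\end{proof}

\begin{proposition}\label{p:tors}
For $\chi\in\Irr(N_F)$, the operator $S$ on the $\chi$-isotypic component of $\bar{\mathcal K}$ satisfies
$$\sdet(S|\bar{\mathcal K}^\chi)=\left(1+\frac{\omega_\chi-\omega_V}{q\delta}\right)^{[J(F):\chi]\dim\chi}.$$
\end{proposition}
\begin{proof}
We work over $\kk(\delta)$ and inside the $\chi$-isotypic components. There $\partial D+D\partial$ is the scalar $\lambda=q\delta+\omega_\chi-\omega_V$. By \eqref{e:hom}, the map
$$\mathcal Z_j\oplus\mathcal Z_{j-1}\to\bar{\mathcal K}_j,\qquad(y,z)\mapsto y+hz,$$
is an isomorphism, which we use as an identification. Let $P$ be the projection on $\mathcal Z$ along $h\mathcal Z$, so that $hP=h$. Let $\Sigma_j$ be the endomorphism $PS$ of $\mathcal Z_j$. It is invertible, being $1+O(\delta^{-1})$.

For $z\in\mathcal Z_{j-1}$ we have $\partial Dz=\lambda z$, so $Dz\in(\lambda/q)hz+\mathcal Z_j$. Hence the map $U:(y,z)\mapsto y+Dz$ has determinant $(\lambda/q)^{\dim\mathcal Z_{j-1}}$. By \eqref{e:hom},
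$$SU(y,z)=Sy+\delta\,h\Sigma_{j-1}z.$$
This map is block triangular, with diagonal blocks $\Sigma_j$ and $\delta\Sigma_{j-1}$. Therefore
$$\det(S|\bar{\mathcal K}_j)\cdot\Big(\frac\lambda{q\delta}\Big)^{\dim\mathcal Z_{j-1}}=\det\Sigma_j\,\det\Sigma_{j-1}.$$
In the alternating product over $j$, the right-hand sides cancel. We conclude by \eqref{e:cycles}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Let $R_F$ be the product over $\chi$ in \eqref{e:det}. By Lemma \ref{l:ideal} and Proposition \ref{p:tors},
$$\prod_{C\supset F}(\det S_C)^{(-1)^{|C\sm F|}}=\sdet(S|\mathcal K)=\sdet(S|\bar{\mathcal K})=R_F .$$
For $F\in\Ob$ we have $S_F=1$, so the two outer terms agree in that case too if we set $R_F=1$. Multiply these identities over all subsets $F$ of members of $\Ob$. The exponent of $\det S_C$ is $\sum_{F\subset C}(-1)^{|C\sm F|}$, which vanishes unless $C=\emptyset$. This proves \eqref{e:det}.

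Now specialize $\delta$ to $\delta_0\in\kk^\times$. If \eqref{e:crit} holds, then \eqref{e:det} shows that $S$ is invertible, so $\Delta$ is simple.

Conversely, assume that $S$ is invertible at $\delta_0$. Since $\pr_CS=\delta^{-|C|}S_Ce_C$, each $S_C$ is surjective, hence invertible. So, for every $F$ and $\chi$, the operator $S$ is invertible on $\mathcal K$ and on $\bar{\mathcal K}^\chi$. The rational function of Proposition \ref{p:tors} then has neither a zero nor a pole at $\delta_0$. This is \eqref{e:crit}.

The statements on $Br(W)$ and $Br_r(W)$ follow from Theorem \ref{t:struct} and its proof. \qed

\begin{proof}[Proof of Corollary \ref{c:main}]
(1) If $B=\{H\}$, admissibility only means that $W_H$ acts trivially. The only $F$ is $\emptyset$, and $J(\emptyset)=\Ind\,V$.

(2) The set $\R\cap N_F$ is stable under the power maps prime to $|W|$. So all the $\omega_\chi$ are rational, and every singular value is rational. In a suitable basis, the entries of $S$ are polynomials in $\delta^{-1}$ with algebraic integer coefficients. Since $S=1+O(\delta^{-1})$, the singular values are also algebraic integers.
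\end{proof}

\begin{remark}\label{r:over}\rm
Let $\Gamma$ be a finite unitary group containing $W$ as a normal subgroup, preserving $s\mapsto\mu_s$, and of order invertible in $\kk$. Let $V$ be a simple module of the stabilizer $\Gamma_B$ whose restriction to $N_B$ is admissible. Then $\Ind_{\Gamma_B}^\Gamma V$ is a direct sum of standard modules, and every standard module occurs in such a sum.

The arguments of section \ref{s:koszul} and of this section apply to this sum, with $\Ob=\Gamma B$ and $\Gamma_F$ in place of $N_F$. Indeed, $z_F$ is central in $\kk\Gamma_F$, all operators are $\Gamma_F$-equivariant, and the transitivity of $W$ on $\Ob$ was not used. So $S$ is invertible on the sum if and only if \eqref{e:crit} holds, and the criterion may be tested with $\Gamma$ instead of $W$.
\end{remark}

\section{Examples}

\subsection{The group $H_3$}
This example shows the effect of a circuit. Take $\kk=\C$ and $\mu_s=1$. Let $B$ be one of the five collections of cardinality $3$, with $V$ trivial, so that $\omega_V=3$. The set $B$ is a circuit, hence $Z(B,\emptyset)=\kk\oplus\kk_0^B$.

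In terms of the characters of the alternating group $\mathfrak A_5$, we get $J(\emptyset)=\chi_1+\chi_4-2\chi_5$, and the corresponding $\omega_\chi$ are $15$, $0$ and $3$. The other $F$ contribute $1$. So $\det S=(1+4/\delta)(1-1/\delta)^4$. This agrees with the matrix of $S$, which has $1$ on the diagonal and $1/\delta$ elsewhere.

\subsection{The groups $G(m,p,n)$ : proof of Theorem \ref{t:series}}
We apply Remark \ref{r:over} with $\Gamma=G(m,1,n)$. Its simple modules are indexed by multipartitions $\lambda=(\lambda^i)_{i\in\Z/m}$, and we call $i$ the colour of the boxes of $\lambda^i$. The characteristic map sends the module $\lambda$ to the product of Schur functions $s_\lambda=\prod_i s_{\lambda^i}^{(i)}$; see \cite[Chapter I, Appendix B]{Mac}. By the usual Jucys-Murphy formulas, $\sum_s\mu_ss$ acts on this module by
$$c(\lambda)=\sum_{\text{boxes}}\big(\kappa_{\mathrm{colour}}+m\mu\cdot\mathrm{content}\big).$$

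A collection consists of hyperplanes $x_a=\zeta x_b$ with disjoint supports, which we call edges, and of at most one coordinate hyperplane, whose support is disjoint from theirs. A reflection moves at most two of its members, so there are no circuits. If $B$ contains both kinds of hyperplanes, then $e_B=0$, as we saw in the proof of Proposition \ref{p:split}. Such a $B$ carries no admissible pair.

\medskip\emph{A coordinate hyperplane.}
Here $p<m$. The module $V$ is given by a colour $i$ divisible by $m/p$ and a multipartition $\lambda$ of $n-1$, and $\omega_V=\kappa_i+c(\lambda)$. The constituents of $J(\emptyset)$ are obtained by adding a box of colour $i$. The singular values are therefore $-m\mu t$, where $t$ is the content of that box. We have $|t|\leq n-1$. Every such $t$ occurs, since superfluous boxes can be given another colour. This is family (c).

\medskip\emph{Collections of $r$ edges.}
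Let $U_m$ be the group of $m$-th roots of unity. Then
$$\Gamma_B=\big((U_m\times\mathfrak S_2)\wr\mathfrak S_r\big)\times G(m,1,n-2r).$$
Admissibility says that two kinds of elements act trivially: the factors $\mathfrak S_2$, and the elements exchanging two edges with scalars $\zeta,\zeta^{-1}$. These generate the kernel of the product map from the first factor to $U_m$. So $V$ is given by $\gamma\in\Z/m$ and a multipartition $\lambda$ of $n-2r$. Each edge is stabilized by its own transposition and, for $m$ even, by one more with the same support. Hence $\omega_V=r\mu\varepsilon_\gamma+c(\lambda)$.

Let $F\subset B$ with $|B\sm F|=q$. The virtual character $\sum_j(-1)^j\Lambda^j\kk_0^{B\sm F}$ of $\mathfrak S_q$ equals $q$ on the $q$-cycles and vanishes elsewhere. Its characteristic is the power sum $\mathsf p_q$. The module induced from $\gamma$ to $G(m,1,2)$ has characteristic
$$E_\gamma=\sum_{\{i,j\},\ i\neq j,\ i+j=\gamma}\mathsf p_1^{(i)}\mathsf p_1^{(j)}+\sum_{2i=\gamma}\mathsf h_2^{(i)} .$$
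Thus the wreath factor of $\Gamma_F$ acts on $J(F)$ through $\gamma$, and on the other factor $J(F)$ has characteristic $s_\lambda\cdot\mathsf p_q[E_\gamma]$, where the brackets denote plethysm.

Different terms of $E_\gamma$ add boxes of different colours, so they do not interfere. A constituent $\chi$ coming from the colours $i,j$, possibly equal, gives the singular value
$$\delta=\mu\varepsilon_\gamma-\kappa_i-\kappa_j-m\mu t,\qquad t=\frac1q\sum_{\chi/\lambda}\mathrm{content}.$$
It remains to find the possible values of $t$.

Encode a partition $\nu$ by beads at the positions $\nu_a-a+1$, $a\geq1$. The holes are then at the positions $b-\nu'_b$, $b\geq1$. A bead is at most $|\nu|$, and two beads sum to at most $|\nu|-1$. A hole is at least $1-|\nu|$, and two holes sum to at least $3-|\nu|$. Multiplication by $\mathsf p_q$ moves one bead from $y$ to $y+q$, with a sign, and adds boxes of contents $y,\dots,y+q-1$.

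\emph{Suppose $i\neq j$.} One bead moves in each colour, from $y$ and $y'$ respectively, so $t=y+y'+q-1$. In $\chi$, the positions $y,y'$ are holes and $y+q,y'+q$ are beads. Since $|\chi|\leq n$, we get $|t|\leq n-2$.

To attain these values, take $r=q=1$, where no signs occur. For $t>0$, take $\lambda^i=(t,1^{n-2-t})$ and add a box to its first row and to the empty $\lambda^j$. For $t<0$, transpose. For $t=0$ and $m\geq3$, give all boxes of $\lambda$ a third colour. For $t=0$ and $m=2$, take $\lambda^i=\lambda^j=(1)$ if $n=4$, and $\lambda^i=(n-3,1)$ if $n\geq5$. For $m=2$ and $n=3$, we have $q=|\lambda|=1$, and only $t=\pm1$ occur. This is family (a).

\emph{Suppose $i=j$.} Multiply the alternant of $\lambda^i$ by $\mathsf p_q[\mathsf h_2]=\sum_{a\leq b}u_a^qu_b^q$, in variables $u_a$. Each term moves two beads by $q$, or one bead by $2q$. The term moving beads at $y$ and $y+q$ cancels the term in which the bead at $y$ jumps over the bead at $y+q$. Two kinds of terms remain.
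\begin{itemize}
\item Two beads leave positions $y\neq y'$ which are holes of $\chi^i$. Then $t=y+y'+q-1$, and the bounds above give $|t|\leq n-3$.
\item One bead moves from $y$ to $y+2q$, and both $y$ and $y+q$ are holes of $\chi^i$. Then $t=2y+2q-1$ is odd, and $3-n\leq t\leq2n-3$.
\end{itemize}
In both cases $t\in T(n)$.

Conversely, take $r=q=1$, so that $\chi^i/\lambda^i$ is any horizontal strip of two boxes, and give superfluous boxes another colour. The strips $(a+2)/(a)$ with $0\leq a\leq n-2$ give $t=2a+1$. The strips $(a+2,1)/(a+1)$ and $(2,1^{a+1})/(1^{a+1})$ with $0\leq a\leq n-3$ give $t=a$ and $t=-a$. This is family (b), and the proof is complete. \qed

\end{document}
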